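\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ar}{\mathbf{S}}
\newcommand{\Law}{\mathbf{L}}
\newcommand{\Nop}{\mathbf{N}_{\M}^{\mathrm{op}}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\GS}{\mathbf{GS}_{\M}}
\newcommand{\GLaw}{\mathbf{GLaw}_{\M}}
\newcommand{\GMnd}{\mathbf{GMnd}_{\M}}
\newcommand{\GCl}{\mathbf{GCl}_{\M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nat}{\mathrm{Nat}}

\title{One Argument for Graded Theories and Graded Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Kura's theorem that graded algebraic theories, graded Lawvere theories and finitary graded monads form equivalent categories.
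Lawvere theories and monads are both systems of substitution, on finite sets and on all sets respectively, and a single argument about terms compares algebraic theories with either of them.
The proof needs no coend or Kan extension over arities, and it applies to every small strict monoidal category of grades.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Monads model computational effects~\cite{Moggi}, and many of them are specified by operations and equations.
This practice rests on the classical equivalence between equational theories, Lawvere theories and finitary monads~\cite{Lawvere,Linton,Manes}.

\emph{Graded monads}~\cite{Smirnov,Katsumata} attach to each computation an object of a monoidal category $\M$ that bounds its effect.
Kura~\cite{Kura} extended the classical equivalence to them.
For every small strict monoidal category $\M$, symmetric or not, he showed that the categories $\GS$ of graded algebraic theories, $\GLaw$ of graded Lawvere theories and $\GMnd$ of finitary graded monads on $\Set$ are equivalent.

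His proof has two separate halves.
The first builds an adjunction between $\GS$ and $\GLaw$ and inverts its unit and counit.
The second turns a Lawvere theory $\Law$ into a monad by the formula $\int^{n}\Law(n,1)_m\times X^n$.
The multiplication of this monad is defined on an iterated coend, where the monad laws must then be verified, and morphisms are extended from finite sets by Kan extension.

This paper dispenses with the second half and shortens the first, by means of two observations.
First, a graded monad is an operation of substitution on arbitrary sets of variables, and a graded Lawvere theory is the same thing on finite sets of variables.
We call either a \emph{graded clone}.
Terms can be formed over any set, so an algebraic theory yields clones of both kinds.
One proof shows that both passages are equivalences, and the equivalence of monads with Lawvere theories follows by cancellation.

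Second, substituting terms of grade $k$ is a homomorphism into an algebra whose grades have been shifted by $k$.
Each law of substitution then says that two homomorphisms agreeing on variables are equal, so none of them needs its own induction.

The theorem is Kura's, and our contribution is the proof.
\begin{itemize}
\item We rewrite the definitions of graded monad and graded Lawvere theory as graded clones (Lemmas~\ref{lem:monad} and~\ref{lem:lawvere}). These steps only change notation and construct no new elements.
\item We derive both equivalences from one universal property of terms (Proposition~\ref{prop:universal} and Theorem~\ref{thm:clones}), and we show that Kura's own functors are equivalences (Theorem~\ref{thm:main}).
\end{itemize}
We take definitions from~\cite{Kura}, but no results.

\section{Preliminaries}\label{sec:preliminaries}

Fix a small strict monoidal category $(\M,\otimes,I)$, whose objects we call \emph{grades}.
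For a functor $A:\M\to\Set$ we write $A_m$ for its value at $m$ and $c_w:A_m\to A_{m'}$ for its value at $w:m\to m'$.
Let $\aleph_0$ be the full subcategory of $\Set$ on the sets $n=\{1,\dots,n\}$, $n\geq 0$.
An $n$-tuple is a function with domain $n$.

\subsection{Graded Monads}

A \emph{graded monad} is a lax monoidal functor $\M\to[\Set,\Set]$.
It thus consists of functors $C_m:\Set\to\Set$ depending functorially on $m$, and natural transformations $\eta:\mathrm{Id}\to C_I$ and $\mu:C_mC_k\to C_{m\otimes k}$, the latter also natural in $m$ and $k$, such that
\[
\mu\circ\eta=\id=\mu\circ C_m\eta,\qquad \mu\circ\mu=\mu\circ C_m\mu .
\]
A \emph{morphism} is a family $h:C_mX\to D_mX$, natural in $m$ and $X$, with $h\circ\eta=\eta$ and $h\circ\mu=\mu\circ D_mh\circ h$.
A graded monad is \emph{finitary} if every $C_m$ preserves filtered colimits.
The finitary ones form the category $\GMnd$.

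\subsection{Graded Clones}

From now on, $\Ar$ stands for either $\aleph_0$ or $\Set$.

\begin{definition}
A \emph{graded clone} $C$ on $\Ar$ gives, for each $X\in\Ar$, a functor $CX:\M\to\Set$ with values $C_mX$ and a function $\eta:X\to C_IX$.
It also gives an element $t[a]\in C_{m\otimes k}Y$ for all grades $m,k$, all $t\in C_mX$ and all $a:X\to C_kY$.
These data satisfy
\begin{align}
\eta(x)[a]&=a(x), \tag{C1}\label{C1}\\
t[\eta]&=t, \tag{C2}\label{C2}\\
t[a][b]&=t[x\mapsto a(x)[b]], \tag{C3}\label{C3}\\
(c_vt)[c_w\circ a]&=c_{v\otimes w}(t[a]). \tag{C4}\label{C4}
\end{align}
A \emph{morphism} is a family of natural transformations $h:CX\to DX$ with $h\circ\eta=\eta$ and $h(t[a])=h(t)[h\circ a]$.
\end{definition}

A morphism whose components are bijective is an isomorphism.
The next lemma is the graded form of the usual description of monads by Kleisli triples~\cite{Manes,MU}.

\begin{lemma}\label{lem:monad}
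The category of graded monads is isomorphic to the category of graded clones on $\Set$, by the formulas
\[
t[a]=\mu(C_ma(t)),\qquad C_mg(t)=t[\eta\circ g],\qquad \mu(z)=z[\id].
\]
\end{lemma}
\begin{proof}
Start with a monad.
Its unit laws and the naturality of $\eta$ give \eqref{C1} and \eqref{C2}, naturality in the grades gives \eqref{C4}, and \eqref{C3} is the calculation
\[
\mu\circ C_{m\otimes k}b\circ\mu\circ C_ma=\mu\circ\mu\circ C_mC_kb\circ C_ma=\mu\circ C_m(\mu\circ C_kb\circ a).
\]

Start with a clone.
By \eqref{C3} and \eqref{C1},
\begin{equation}\label{eq:rename}
(C_mg(t))[a]=t[a\circ g].
\end{equation}
With \eqref{C2}, this makes $C_m$ a functor.
The naturality of $\eta$ is \eqref{C1}.
The naturality of $c_w$ in $X$, and of $\mu$ in the grades, follows from \eqref{C4} and \eqref{eq:rename}.
The unit laws are $\eta(t)[\id]=t$ and $(C_m\eta(t))[\id]=t[\eta]=t$.
The naturality of $\mu$ in $X$ and its associativity follow from \eqref{C3} and \eqref{eq:rename}:
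\[
C_{m\otimes k}g(\mu z)=z[C_kg]=\mu(C_mC_kg(z)),\qquad \mu(\mu z)=z[\mu]=\mu(C_m\mu(z)).
\]

The two passages are inverse, by \eqref{eq:rename} in one order and by $\mu\circ C_m\eta=\id$ in the other.
A monad morphism satisfies $h(t[a])=\mu(D_m(h\circ a)(ht))=h(t)[h\circ a]$.
A clone morphism satisfies $h(t[\eta\circ g])=h(t)[\eta\circ g]$, so it is natural in $X$, and $h(\mu z)=h(z)[h]=\mu(D_mh(hz))$.
\qed
\end{proof}

Let $\GCl(\aleph_0)$ be the category of all graded clones on $\aleph_0$.
Let $\GCl(\Set)$ be the category of graded clones on $\Set$ whose monad is finitary, so that $\GCl(\Set)\cong\GMnd$.

\subsection{Categories Enriched in a Presheaf Category}\label{sec:enriched}

This subsection serves only to read the definition of a graded Lawvere theory.
Day convolution~\cite{Day} is a monoidal structure $\check\otimes$ on $[\M,\Set]$ with unit $\M(I,-)$.
A map $G\mathbin{\check\otimes}H\to K$ is a family $G_m\times H_k\to K_{m\otimes k}$ natural in $m$ and $k$.
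The right adjoint of $G\mathbin{\check\otimes}-$ is given by $[G,H]_m=\Nat(G,H_{-\otimes m})$.

A category $\Law$ enriched in $[\M,\Set]$ therefore has hom-functors $\Law(X,Y):\M\to\Set$, identities in $\Law(X,X)_I$, and an associative and unital composition
\[
\Law(Y,Z)_m\times\Law(X,Y)_k\to\Law(X,Z)_{m\otimes k}
\]
that is natural in $m$ and $k$.
We call it a \emph{graded category}.
Enriched functors are natural in the grade and preserve identities and composition.

A \emph{cotensor} of $Y$ by $G$ is an object $P$ with a map $\nu:G\to\Law(P,Y)$ that induces isomorphisms $\Law(X,P)\to[G,\Law(X,Y)]$ for all $X$~\cite{Kelly}.
We need only $G=\underline n$, where $\underline n_{\,m}=n\times\M(I,m)$.
By the Yoneda lemma, $\nu$ is then a tuple of \emph{projections} $p_1,\dots,p_n\in\Law(P,Y)_I$, and $[\underline n,H]\cong H^n$.
So the condition is that
\[
\Law(X,P)_m\to(\Law(X,Y)_m)^n,\qquad f\mapsto(p_i\circ f)_i
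\]
is bijective for all $X$ and $m$.
We call such a $P$ an \emph{$n$-th power} of $Y$.
A functor \emph{preserves} it if the images of the projections again form a power.
Powers are unique up to an isomorphism of grade $I$ that commutes with the projections, so it suffices to check preservation on one choice of powers.

\section{Graded Algebraic Theories}\label{sec:theories}

\subsection{Equational Logic}

A \emph{signature} $\Sigma$ has a set $\Sigma_{n,m}$ of operations for each arity $n\in\aleph_0$ and grade $m$.
An \emph{algebra} $A$ is a family of sets $A_m$ with functions
\[
c_w:A_m\to A_{m'}\quad(w:m\to m'),\qquad f_k:(A_k)^n\to A_{m\otimes k}\quad(f\in\Sigma_{n,m},\ k\in\M),
\]
subject to no laws.
Homomorphisms and congruences are those of many-sorted algebra, with the grades as sorts.
The algebra $TX$ of \emph{terms} is freely generated by a set $X$ of variables of grade $I$.
Its elements are the well-graded expressions $x$, $c_w(t)$ and $f_k(t_1,\dots,t_n)$.

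The \emph{shift} $A^{(k)}$ of an algebra has carriers $A^{(k)}_m=A_{m\otimes k}$, and it uses $c_{w\otimes k}$ as $c_w$ and $f_{l\otimes k}$ as $f_l$.
A homomorphism $A\to B$ restricts to a homomorphism $A^{(k)}\to B^{(k)}$.
By strictness, $A^{(I)}=A$ and $(A^{(l)})^{(k)}=A^{(k\otimes l)}$.
Hence homomorphisms $A\to B^{(k)}$ and $B\to D^{(l)}$ compose to a homomorphism $A\to D^{(k\otimes l)}$.

Every $a:X\to A_k$ extends uniquely to a homomorphism $\overline a:TX\to A^{(k)}$, which evaluates terms at $a$.
For $u:X\to T_kY$, the map $\overline u$ is substitution of terms.
Uniqueness gives
\begin{equation}\label{eq:eval}
h\circ\overline a=\overline{h\circ a}\qquad\text{for every homomorphism }h:A\to B^{(l)}.
\end{equation}

\begin{definition}
A \emph{graded algebraic theory} $\Th=(\Sigma,E)$ is a signature with a set $E$ of \emph{axioms} $s=t$, where $s,t\in T_mn$ for some grade $m$ and some \emph{context} $n\in\aleph_0$.
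\emph{Derivability} is the least family of congruences $\sim$ on the algebras $TX$ that is closed under substitution, contains $E$, and contains all instances of
\begin{equation}\label{eq:structural}
\begin{gathered}
c_{\id}(t)=t,\qquad c_{w'}(c_w(t))=c_{w'\circ w}(t),\\
f_{k'}(c_wt_1,\dots,c_wt_n)=c_{m\otimes w}(f_k(t_1,\dots,t_n))\qquad(f\in\Sigma_{n,m},\ w:k\to k').
\end{gathered}
\end{equation}
A \emph{model} is an algebra $A$ whose elements satisfy \eqref{eq:structural} and in which $\overline a(s)=\overline a(t)$ for every axiom $s=t$ in context $n$, every $k$ and every $a:n\to A_k$.
\end{definition}

The laws \eqref{eq:structural} say that $A$ is a functor and that each $f_k$ is natural in $k$.
Thus these models are the models in $[\M,\Set]$ of~\cite{Kura}.

\begin{remark}
We make two conventions explicit.
A term records the index $k$ of $f_k$, since otherwise the value of a constant is ambiguous when $m\otimes k=m\otimes k'$.
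An equation records its context, as is usual when carriers may be empty.
The theorem requires the latter.
For example, let $\M$ be the discrete monoid $(\mathbb N,+)$, and equate two constants of grade $1$ in a context of one variable.
They remain distinct over the empty set, which no logic without contexts can express.

Finite contexts lose nothing.
An infinite context can be replaced by a nonempty finite subset containing the variables that occur, by substituting along the inclusion and a retraction.
\end{remark}

\subsection{Free Models}

Let $FX=TX/{\sim}$, written $F^{\Th}X$ if the theory needs to be named.
Let $q:TX\to FX$ be the quotient map and $\eta:X\to F_IX$ its restriction to variables.
The variables generate $FX$, so \emph{two homomorphisms out of $FX$ that agree on variables are equal}.

\begin{lemma}\label{lem:free}
The algebra $FX$ is a model.
If $A$ is a model, every $a:X\to A_k$ extends along $\eta$ to a unique homomorphism $a^\dagger:FX\to A^{(k)}$.
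\end{lemma}
\begin{proof}
The laws \eqref{eq:structural} hold in $FX$ by definition.
Any $a:n\to F_kX$ has the form $q\circ u$, and then $\overline a=q\circ\overline u$ by \eqref{eq:eval}.
This map identifies the two sides of each axiom in context $n$, because $\sim$ is closed under substitution.

Given a model $A$, relate $s,t\in T_mX$ when $\overline a(s)=\overline a(t)$ for all $k$ and all $a:X\to A_k$.
These relations are intersections of kernels, hence congruences.
They contain $E$.
They contain \eqref{eq:structural}, since every shift of $A$ satisfies \eqref{eq:structural}.
They are closed under substitution, since $\overline a\circ\overline u=\overline{\overline a\circ u}$ by \eqref{eq:eval}.
So they contain $\sim$, and every $\overline a$ factors through $q$.
\qed
\end{proof}

\begin{lemma}\label{lem:termclone}
With $t[a]=a^\dagger(t)$, the free models form an object $F$ of $\GCl(\Set)$.
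\end{lemma}
\begin{proof}
Law \eqref{C1} is the definition of $a^\dagger$.
For $w:k\to k'$ and a model $A$, the maps $c_{m\otimes w}$ form a homomorphism $\hat w:A^{(k)}\to A^{(k')}$ by \eqref{eq:structural}.
Now
\[
\eta^\dagger=\id,\qquad b^\dagger\circ a^\dagger=(b^\dagger\circ a)^\dagger,\qquad (c_w\circ a)^\dagger=\hat w\circ a^\dagger,
\]
because in each case the two homomorphisms agree on variables.
The first two equations are \eqref{C2} and \eqref{C3}.
The third gives \eqref{C4}, as $a^\dagger\circ c_v=c_{v\otimes k}\circ a^\dagger$.

Let $X$ be a filtered colimit of sets $X_i$, and put $A_m=\operatorname{colim}_iF_mX_i$.
Filtered colimits commute with finite powers.
Hence $A$ inherits the operations and the equations of the $FX_i$, and it is their colimit in the category of models.
By Lemma~\ref{lem:free} with $k=I$, the functor $F$, which acts by $g\mapsto(\eta\circ g)^\dagger$, is left adjoint to $B\mapsto B_I$ and so preserves colimits.
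The canonical map $A\to FX$ is therefore invertible, which says that each $F_m$ is finitary.
\qed
\end{proof}

For $f\in\Sigma_{n,m}$ let $\iota_f=f_I(\eta)\in F_mn$ be the class of $f$ applied to the variables.
Since $a^\dagger$ is a homomorphism,
\begin{equation}\label{eq:generic}
\iota_f[a]=f_k(a)\qquad\text{for all }a:n\to F_kX.
\end{equation}

\subsection{Morphisms of Theories}

Let $C$ be a graded clone on $\Ar$, and choose $\alpha_f\in C_mn$ for each $f\in\Sigma_{n,m}$.
Setting $f_k(a)=\alpha_f[a]$ turns $CX$ into an algebra $C^\alpha X$.
For $t\in T_mX$ with $X\in\Ar$, let $|t|^\alpha=\overline\eta(t)\in C_mX$ be the value of $t$ at the variables.
We call $\alpha$ an \emph{interpretation of $\Th$ in $C$} if $|s|^\alpha=|t|^\alpha$ for every axiom $s=t$.

\begin{lemma}\label{lem:interpretation}
For each $a:X\to C_kY$, the map $t\mapsto t[a]$ is a homomorphism $C^\alpha X\to(C^\alpha Y)^{(k)}$.
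The family $\alpha$ is an interpretation if and only if every $C^\alpha Y$ is a model.
\end{lemma}
\begin{proof}
The map commutes with coercions $c_v$ by \eqref{C4} and with operations by \eqref{C3}.
The laws \eqref{eq:structural} hold in $C^\alpha Y$ by functoriality and \eqref{C4}.
By \eqref{eq:eval} and \eqref{C1} we have $\overline a(t)=|t|^\alpha[a]$, so an axiom holds at every $a$ exactly when it holds at $\eta$.
\qed
\end{proof}

\begin{definition}
The category $\GS$ has graded algebraic theories as objects.
A morphism $\Th\to\Th'$ is an interpretation of $\Th$ in $F^{\Th'}$.
The identity is $\iota$, and composition is given by $(\beta\circ\alpha)_f=|t|^\beta$, where $t$ is any term representing $\alpha_f$.
\end{definition}

That this is a category will also follow from Proposition~\ref{prop:universal}.

\section{Graded Lawvere Theories}\label{sec:lawvere}

The graded category $\Nop$ of arities has the natural numbers as objects and $\Nop(n,r)=[\underline r,\underline n]$, with composition of shifted natural transformations.

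\begin{definition}
A \emph{graded Lawvere theory} is a graded category $\Law$ with finite powers, together with an identity-on-objects functor $J:\Nop\to\Law$ that preserves them.
A morphism $(\Law,J)\to(\Law',J')$ is a functor $G$ with $GJ=J'$.
This defines the category $\GLaw$.
\end{definition}

For a graded clone $C$ on $\aleph_0$, define $\Law_C$ to have the natural numbers as objects and
\[
\Law_C(n,r)_m=(C_mn)^r,\qquad \id_n=\eta,\qquad (t_j)_j\circ a=(t_j[a])_j .
\]
The laws \eqref{C1}--\eqref{C4} are precisely the two unit laws, the associativity and the naturality of this composition.
A clone morphism $h$ gives a functor $\Law_h$ that acts coordinatewise.

By the Yoneda lemma, $\Nop=\Law_V$ for the \emph{clone of variables} $V$, where
\[
V_mn=n\times\M(I,m),\qquad \eta(i)=(i,\id_I),\qquad (i,v)[a]=c_{v\otimes k}(a(i))
\]
for $a:n\to V_kn'$.
This clone is initial.
Indeed, a morphism $e_C:V\to C$ must send $(i,v)=c_v\eta(i)$ to $c_v\eta(i)$, and this map preserves substitution by \eqref{C4} and \eqref{C1}.

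\begin{lemma}\label{lem:lawvere}
The assignment $C\mapsto(\Law_C,\Law_{e_C})$ is an equivalence $\GCl(\aleph_0)\to\GLaw$.
\end{lemma}
\begin{proof}
In $\Law_C$ we have $\eta(j)\circ t=t_j$.
Hence $nr$ is an $n$-th power of $r$, whose projections are the $n$ consecutive blocks of length $r$ in the tuple $\eta$.
Every $\Law_h$ preserves these projections.
So $(\Law_C,\Law_{e_C})$ is a graded Lawvere theory, and $\Law_h$ is a morphism of such theories because $V$ is initial.

A morphism $G:\Law_C\to\Law_D$ preserves each $\eta(j)$, as these come from $\Nop$.
Thus $G(t)_j=G(\eta(j)\circ t)=G(t_j)$.
So $G=\Law_h$ for a unique family $h$, namely the action of $G$ on morphisms with codomain $1$, and $h$ is a clone morphism because $G$ is a functor.

Finally, let $(\Law,J)$ be a graded Lawvere theory, and put $C_mn=\Law(n,1)_m$ and $\eta(j)=J(j,\id_I)$.
Since $J$ preserves powers, the maps
\[
\varphi:\Law(n,r)_m\to(C_mn)^r,\qquad \varphi(f)=(\eta(j)\circ f)_j
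\]
are bijective, and they are natural in $m$.
Put $t[a]=t\circ\varphi^{-1}(a)$.
Then $\varphi(\id)=\eta$ and $\varphi(g\circ f)_j=\varphi(g)_j[\varphi(f)]$.
So $\Law_C$ inherits the laws of a graded category from $\Law$.
This means that $C$ is a clone, and $\varphi:\Law\to\Law_C$ is an isomorphism.
It commutes with the functors from $\Nop$, because $\varphi(Jt)_j=J(t_j)$ and $J(i,v)=c_v\eta(i)$.
\qed
\end{proof}

\section{Equivalence}\label{sec:equivalence}

\subsection{Graded Algebraic Theories and Graded Clones}

We treat $\Ar=\aleph_0$ and $\Ar=\Set$ together, and regard $F=F^{\Th}$ as a clone on $\Ar$ by restriction.
Whether a family is an interpretation is unaffected by this restriction, since axioms have finite contexts.

\begin{proposition}\label{prop:universal}
For every graded clone $C$ on $\Ar$, the map $h\mapsto(h(\iota_f))_f$ is a bijection from clone morphisms $F\to C$ to interpretations of $\Th$ in $C$.
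The morphism $h^\alpha$ corresponding to $\alpha$ is given by $h^\alpha(qt)=|t|^\alpha$.
\end{proposition}
\begin{proof}
Let $h$ be a clone morphism and put $\alpha_f=h(\iota_f)$.
By \eqref{eq:generic},
\[
h(f_k(a))=h(\iota_f[a])=\alpha_f[h\circ a]=f_k(h\circ a).
\]
So each $h:FX\to C^\alpha X$ is a homomorphism preserving $\eta$, and $h(qt)=|t|^\alpha$ by \eqref{eq:eval}.
Therefore $\alpha$ is an interpretation, and it determines $h$.

Conversely, let $\alpha$ be an interpretation.
Lemmas~\ref{lem:interpretation} and~\ref{lem:free} give homomorphisms $h:FX\to C^\alpha X$ with $h\circ\eta=\eta$.
For $a:X\to F_kY$, the maps
\[
t\mapsto h(t[a])\qquad\text{and}\qquad t\mapsto h(t)[h\circ a]
\]
are homomorphisms $FX\to(C^\alpha Y)^{(k)}$ that send $\eta(x)$ to $h(a(x))$, so they are equal.
Thus $h$ is a clone morphism, and $h(\iota_f)=\alpha_f[\eta]=\alpha_f$.
\qed
\end{proof}

\begin{theorem}\label{thm:clones}
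For $\Ar=\aleph_0$ and for $\Ar=\Set$, the assignment $\Th\mapsto F^{\Th}$, $\alpha\mapsto h^\alpha$ is an equivalence $\GS\to\GCl(\Ar)$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:universal} with $C=F^{\Th'}$ says that $\alpha\mapsto h^\alpha$ is bijective on hom-sets.
It preserves identities and composition, because $\id(\iota_f)=\iota_f$ and $h^\beta h^\alpha(\iota_f)=h^\beta(\alpha_f)=(\beta\circ\alpha)_f$.
So we have a fully faithful functor.

Given $C\in\GCl(\Ar)$, take $\Sigma_{n,m}=C_mn$ and $\alpha_f=f$.
Let $E$ consist of all equations $s=t$ in contexts $n\in\aleph_0$ such that $|s|^\alpha=|t|^\alpha$.
Then $\alpha$ is an interpretation of $\Th=(\Sigma,E)$, and it gives $h:F^{\Th}\to C$.
Each $h:F^{\Th}_mn\to C_mn$ is surjective, since $h(\iota_f)=f$.
It is injective, since $h(qs)=h(qt)$ says that $s=t$ is an axiom.

For $\Ar=\aleph_0$ this shows that $h$ is an isomorphism.
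For $\Ar=\Set$ it does so too: $h:F^{\Th}_m\to C_m$ is a natural transformation between finitary functors that is bijective on finite sets, and every set is the filtered colimit of its finite subsets.
\qed
\end{proof}

\subsection{Graded Lawvere Theories and Finitary Graded Monads}

Kura's functor $\mathbf{Th}:\GS\to\GLaw$ sends $\Th$ to the theory with hom-sets $(F^{\Th}_mn)^r$ and composition by substitution.
His functor $\Law_{(-)}:\GMnd\to\GLaw$ sends $C$ to the theory with hom-sets $\Set(r,C_mn)$ and Kleisli composition.
In our terms, both restrict a clone to $\aleph_0$ and then apply Lemma~\ref{lem:lawvere}.

\begin{theorem}[Kura~\cite{Kura}]\label{thm:main}
For every small strict monoidal category $\M$, the categories $\GS$, $\GLaw$ and $\GMnd$ are equivalent.
More precisely, all three functors in the following commutative triangle are equivalences.
\[
\begin{tikzcd}
\GS \ar[rr,"F"] \ar[rd,"\mathbf{Th}"'] && \GMnd \ar[ld,"\Law_{(-)}"] \\
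& \GLaw &
\end{tikzcd}
\]
\end{theorem}
\begin{proof}
The functor $F$ is an equivalence by Theorem~\ref{thm:clones} for $\Set$ and Lemma~\ref{lem:monad}.
The functor $\mathbf{Th}$ is an equivalence by Theorem~\ref{thm:clones} for $\aleph_0$ and Lemma~\ref{lem:lawvere}.
The triangle commutes by construction, so $\Law_{(-)}$ is an equivalence as well.
\qed
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Presentations of graded monads.}
Theories graded by $\mathbb N$ were studied by Milius, Pattinson and Schr\"oder~\cite{MPS}.
Besides the statement of the theorem, we owe three ideas to Kura~\cite{Kura}: the term construction of free models, the action of $\M$ on models by shifts, and the presentation by all operations and all valid equations.
He obtains the monad of a theory from that action by a result of Fujii, Katsumata and Melli\`es~\cite{FKM}.
He applies the presentation only to Lawvere theories.
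Applying it to monads as well is what makes the coend construction unnecessary.
His other results, on models in general categories and on sums and tensor products, are separate from the equivalence and are not reproved here.

Katsumata, McDermott, Uustalu and Wu~\cite{KMUW} develop flexibly graded presentations, in which the arguments of an operation may have different grades, and use graded versions of clones to relate them to monads.
Sanada~\cite{Sanada} grades theories by the morphisms of a category.

\paragraph{Clones and relative monads.}
Our ingredients have classical ungraded forms.
Manes~\cite{Manes} describes monads by substitution and relates them to equational presentations.
The universal property of the clone of terms is explained by Fujii~\cite{Fujii}, and Gould~\cite{Gould} reviews the passages between presentations, clones, Lawvere theories and finitary monads.
McDermott and Uustalu~\cite{MU} observed that graded monads are relative monads; see also~\cite{LSS}.
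Lemma~\ref{lem:monad} is an elementary form of this observation, and we claim no novelty for it.

Relative monads suggest another route to the equivalence of $\GLaw$ and $\GMnd$, through a theorem that extends relative monads to monads~\cite{ACU,AM}, or through a general monad--theory correspondence~\cite{BG}.
On that route the extension from finite sets to all sets is carried out inside the general theorem, and the comparison with equational logic remains a separate task.
In our proof that comparison already supplies the extension.

\section{Conclusions and Future Work}\label{sec:conclusion}

The graded equivalence follows from the universal property of terms, used once for finite sets of variables and once for all sets.
Beyond the recursion that evaluates terms and the minimality of derivability, the argument involves no induction, and it uses no symmetry of the grades.
It would be interesting to see whether flexibly graded and category-graded presentations admit an equally direct treatment.

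\end{document}
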